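\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\ida}{{\mathfrak a}}
\newcommand{\PrePer}{\operatorname{PrePer}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}

\begin{document}

\title[Rational Preperiodic Points]{The Classification of Rational Preperiodic Points\\
of Quadratic Polynomials over $\Q$:\\ A Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
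We give a short proof of Poonen's classification of the rational preperiodic points of a quadratic polynomial over $\Q$ whose eventual period is at most~$3$.
If no longer rational cycles exist, the classification leaves twelve graphs and at most~$9$ preperiodic points.
The three curves of genus~$2$ that arise are treated together.
Their Mordell--Weil ranks are bounded by means of Minkowski's theorem and a congruence modulo~$2$, and Chabauty's method then applies without the evaluation of any integral.
No machine computation in a number field, no explicit arithmetic on a Jacobian, and no theorem about $X_1(13)$ or $X_1(18)$ is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

For $f \in \Q[z]$ of degree at least~$2$, let $\PrePer(f,\Q)$ be the set of points of $\PP^1(\Q)$ with finite forward orbit.
Joining each point to its image turns this set into a directed graph, which is finite by Northcott's theorem.
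Morton and Silverman~\cite{MS} predict that its size is bounded in terms of $\deg f$ alone.
In degree~$2$, Flynn, Poonen, and Schaefer~\cite{FPS} made a more precise prediction.
(By period we always mean exact period.)

\begin{conj}
\label{small}
Every rational periodic point of a quadratic polynomial over $\Q$ has period at most~$3$.
\end{conj}

Periods $4$ and $5$ are excluded in~\cite{morton4} and~\cite{FPS}, and period~$6$ is excluded conditionally in~\cite{stoll6}.
Poonen~\cite{poonen} determined, unconditionally, all configurations of rational points of eventual period at most~$3$, and deduced that Conjecture~\ref{small} implies $\#\PrePer(f,\Q) \le 9$.
We give a simpler proof of his full classification, which consists of Theorems~\ref{cycles}--\ref{tails} and Corollary~\ref{graphs} below.

The difficulty lies in three curves of genus~$2$.
In~\cite{poonen}, two of them are identified with $X_1(18)$ and $X_1(13)$, whose rational points were known (see~\cite{kubert},~\cite{MT}).
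For the third, the rank of the Jacobian is found from a computer determination of the Galois group, class number, and units of a sextic field, followed by a local calculation at the prime~$743$.
The points are then found by multiplying a divisor class by~$27$ and expanding in the formal group of the Jacobian modulo~$3^4$, one residue class at a time.
We know of no later proof that dispenses with such computations.

We also use $2$-descent and Chabauty's method, but two observations remove almost all of the calculation.
First, each of the three curves has the form $y^2=g(x)=h(x)^2+4q(x)$, with $h$ a cubic that is irreducible modulo~$2$.
If $T$ is a root of $g$, every element of $\Z[T]$ is therefore a square modulo~$2$.
On the other hand, the various ways of writing $g$ in this form exhibit units $h(T)/2$, and these show that a unit which is a square modulo~$2$ is a square up to sign.
It follows, for all three curves at once, that the descent map is trivial.
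Second, the one curve of positive rank has two rational points that reduce to the same Weierstrass point modulo~$3$.
This residue class is the troublesome one in~\cite{poonen}, but it can be turned to advantage: it absorbs both zeros of the annihilating differential, so that nothing remains to be checked in the other classes.
In addition, four separate genus~$1$ calculations in~\cite{poonen} become cases of a single lemma.

The statements, the equations of the curves, and the choice of the prime~$3$ are Poonen's.
The descent map is due to Cassels~\cite{cassels}, and we use it in the form given in~\cite{FPS}.
Bounding a rank through class groups, units, and conditions at~$2$ is a classical idea; see for instance~\cite{BK}.
The use of zeros of a reduced differential is Coleman's~\cite{coleman}, the freedom to vary the differential with the residue class is exploited in~\cite{stolltwists}, and integration between two rational points of one residue class is illustrated in~\cite{MP}.
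Besides general theory, we quote two things, both of which are also quoted in~\cite{poonen}: Morton's theorem that there is at most one rational $3$-cycle, and the number of rational points on five elliptic curves in Cremona's tables.

\section{Periodic Points}
\label{periodic}

An affine change of variable over $\Q$ brings any quadratic polynomial to the form
$$f(z)=z^2+c, \qquad c \in \Q,$$
without changing its graph.
We fix this form.
Unless we say otherwise, the points of $f$ under discussion are rational and finite, and all parameters are rational.
Put
$$A(x)=x^3+x^2-2x-1, \qquad B(x)=x(x+1),$$
so that $A^2+7B^2=x^6+2x^5+4x^4+8x^3+9x^2+4x+1$.
The first theorem goes back to Walde and Russo~\cite{WR} and Morton~\cite{morton3}.

\begin{theorem}
\label{cycles}
Let $f(z)=z^2+c$.
\begin{enumerate}
\item Fixed points exist exactly when $c=1/4-\rho^2$ for some $\rho$. They are $1/2\pm\rho$.
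\item Points of period~$2$ exist exactly when $c=-3/4-\sigma^2$ for some $\sigma\ne0$. They are $-1/2\pm\sigma$.
\item Points of period~$3$ exist exactly when
$$c=-\frac{A(\tau)^2+7B(\tau)^2}{4B(\tau)^2}$$
for some $\tau\ne0,-1$. They form a single cycle $x_1\mapsto x_2\mapsto x_3\mapsto x_1$, where
$$x_1=\frac{\tau^3+2\tau^2+\tau+1}{2B(\tau)},\quad
x_2=\frac{\tau^3-\tau-1}{2B(\tau)},\quad
x_3=-\frac{\tau^3+2\tau^2+3\tau+1}{2B(\tau)}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from $f(f(z))-z=(z^2-z+c)(z^2+z+c+1)$.
For (3) we use the sum of two consecutive points as parameter, an idea of Erkama (see~\cite{KK}).
Let $x_1$ be \emph{any} point of period~$3$, let $x_2,x_3$ be its iterates, and put $\tau=x_1+x_2$.
With indices modulo~$3$ we have $x_i+x_{i+1}=(x_{i+1}-x_{i+2})/(x_i-x_{i+1})$.
The three differences $x_i-x_{i+1}$ are nonzero and sum to zero, so they are in the ratio $1:\tau:-1-\tau$.
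Hence $\tau\ne0,-1$, and
$$x_1+x_2=\tau,\qquad x_2+x_3=-\frac{1+\tau}{\tau},\qquad x_3+x_1=-\frac1{1+\tau}.$$
Solving gives the stated $x_i$ and $c=x_2-x_1^2$.
Conversely, substitution shows that these formulas define a cycle, and $x_1-x_2=(\tau^2+\tau+1)/B(\tau)\ne0$.
By~\cite[Theorem~3]{morton3}, $f$ has at most one rational $3$-cycle.
\end{proof}

\begin{theorem}
\label{pairs}
Let $f(z)=z^2+c$.
\begin{enumerate}
\item Periods $1$ and $2$ occur together exactly when
$$c=-\frac{3\mu^4+10\mu^2+3}{4(\mu^2-1)^2}$$
for some $\mu\ne0,\pm1$. One may then take
\begin{equation}
\label{hyperbola}
(\rho,\sigma)=\left(-\frac{\mu^2+1}{\mu^2-1},\ \frac{2\mu}{\mu^2-1}\right).
\end{equation}
\item Period $3$ never occurs together with period $1$ or period $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition in (1) is $\rho^2-\sigma^2=1$ with $\sigma\ne0$.
Its solutions are parametrized by~\eqref{hyperbola}, with $\mu=(1-\rho)/\sigma\ne0,\pm1$.

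For (2), put $g_1=A^2+8B^2$ and $g_2=A^2+4B^2$.
With $c$ as in Theorem~\ref{cycles}(3),
$$\frac14-c=\frac{g_1(\tau)}{4B(\tau)^2},\qquad -\frac34-c=\frac{g_2(\tau)}{4B(\tau)^2}.$$
Since $\tau\ne0,-1$, neither is a square, by Proposition~\ref{points} in Section~\ref{genus2}.
\end{proof}

\section{Preperiodic Points}
\label{preperiodic}

As in~\cite{poonen}, we say that $x$ has \emph{type $m_n$} if $f^n(x)$ is the first periodic point in its orbit and has period~$m$.

\begin{theorem}
\label{tails}
Let $f(z)=z^2+c$.
\begin{enumerate}
\item For every $m\ge1$, the points of type $m_1$ are the negatives of the nonzero points of period~$m$.
They are as numerous as the points of period~$m$, except that there is one fewer when $(c,m)=(0,1)$ or $(-1,2)$.
\item Points of type $1_2$ exist exactly when
$$c=-\frac{2(\eta^2+1)}{(\eta^2-1)^2}$$
for some $\eta\ne\pm1$.
They are $\pm\frac{2\eta}{\eta^2-1}$, and these are distinct unless $\eta=0$, $c=-2$.
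One may take $\rho=-\frac{\eta^2+3}{2(\eta^2-1)}$.
\item Points of type $2_2$ exist exactly when
$$c=\frac{-\nu^4-2\nu^3-2\nu^2+2\nu-1}{(\nu^2-1)^2}$$
for some $\nu\ne0,\pm1$.
They are the two points $\pm\frac{\nu^2+1}{\nu^2-1}$.
One may take $\sigma=\frac{\nu^2+4\nu-1}{2(\nu^2-1)}$.
\item Points of type $3_2$ exist exactly when $c=-29/16$. They are $\pm3/4$.
\item If there is a point of type $m_2$ with $m\le3$, then $m$ is the only period among $1,2,3$ that occurs.
\item There is no point of type $m_n$ with $m\le3$ and $n\ge3$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Example of $c$ & $m=1$ & $m=2$ & $m=3$ & Total \\ \hline\hline
$1$        &         &         &         & $0$ \\
$1/4$      & $1,1,0$ &         &         & $2$ \\
$0$        & $2,1,0$ &         &         & $3$ \\
$-3/4$     & $2,2,0$ &         &         & $4$ \\
$-2$       & $2,2,1$ &         &         & $5$ \\
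$-10/9$    & $2,2,2$ &         &         & $6$ \\
$-1$       &         & $2,1,0$ &         & $3$ \\
$-7/4$     &         & $2,2,0$ &         & $4$ \\
$-37/9$    &         & $2,2,2$ &         & $6$ \\
$-21/16$   & $2,2,0$ & $2,2,0$ &         & $8$ \\
$-301/144$ &         &         & $3,3,0$ & $6$ \\
$-29/16$   &         &         & $3,3,2$ & $8$ \\ \hline
\end{tabular}
\end{center}
\caption{The twelve graphs. Each entry lists the numbers of points of period $m$, of type $m_1$, and of type $m_2$.}
\label{twelve}
\end{table}

Theorems~\ref{cycles}--\ref{tails} leave only the rows of Table~\ref{twelve} as possibilities, and show that the listed values of $c$ realize them.
Each row determines a graph, because the points of type $m_1$ have distinct images and those of type $m_2$ have a common image.
This gives the following.

\begin{cor}
\label{graphs}
The graphs formed by the finite rational points of eventual period at most~$3$ of quadratic polynomials $f\in\Q[z]$ are exactly the twelve in Table~\ref{twelve}.
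If Conjecture~\ref{small} is true, these are the possibilities for $\PrePer(f,\Q)\setminus\{\infty\}$, and $\#\PrePer(f,\Q)\le9$.
\end{cor}

All that we need about curves of genus~$1$ is contained in one lemma.

\begin{lemma}
\label{elliptic}
Let $u,w\in\Q$.
\begin{enumerate}
\item If $\epsilon\in\{1,-1\}$ and $\delta\in\{1,1/2\}$, then $u^2+\epsilon$ and $(u+\delta)^2+\epsilon$ are not both squares.
\item If $2(w^3+w^2-w+1)$ is a square, then $w=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both numbers in (1) are squares.
Taking $p=u+\sqrt{u^2+\epsilon}$, and defining $q$ likewise from $u+\delta$, we get $p,q\in\Q^*$ with $2u=p-\epsilon/p$ and $2(u+\delta)=q-\epsilon/q$.
Put $X=pq$.
Subtraction gives $(q-p)(X+\epsilon)=2\delta X$, so $X\ne0,-\epsilon$.
Since $(p+q)^2=4X+(q-p)^2$, the number $Y=(p+q)(X+\epsilon)/2$ satisfies
$$Y^2=X(X+\epsilon)^2+\delta^2X^2.$$
This elliptic curve appears in~\cite{cremona} as follows.
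$$\begin{array}{c|c|c|c}
(\epsilon,\delta) & (X,Y) & \text{Equation} & \text{Label}\\ \hline
(-1,1) & (x,\ y) & y^2=x^3-x^2+x & \text{24A4}\\
(1,1) & (x-1,\ y) & y^2=x^3-2x+1 & \text{40A3}\\
(-1,1/2) & (x+1,\ y+(x+1)/2) & y^2+xy+y=x^3+x^2 & \text{15A8}\\
(1,1/2) & (x-1,\ y+(x+1)/2) & y^2+xy+y=x^3-x^2-x & \text{17A4}
\end{array}$$
Each of these has exactly four rational points~\cite{cremona}.
They must be the point at infinity and $(X,Y)=(0,0),(-\epsilon,\pm\delta)$, which is a contradiction.

For (2), the substitution $w=2x-1$, $v=4y+2$ turns $v^2=2(w^3+w^2-w+1)$ into $y^2+y=x^3-x^2$.
This is the curve 11A3, which has exactly five rational points~\cite{cremona}: the point at infinity and four with $x\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tails}]
A periodic point has exactly one periodic preimage, and the preimages of $f(x)$ are $\pm x$.
This gives the first assertion of~(1).
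If $0$ is periodic, then $c$ is a root of a monic integer polynomial, so $c\in\Z$.
If $c\ge1$ or $c\le-2$, induction gives $|f^n(0)|\ge|c|$ for all $n\ge1$.
There remain $c=0$ and $c=-1$, for which $0$ has period $1$ and $2$ respectively.
This proves~(1).

\medskip

By (1), $r$ has type $1_2$ exactly when $f(r)=-a$ for a fixed point $a\ne0$, that is,
$$c=a-a^2,\qquad r^2=(a-1)^2-1.$$
Setting $\eta=-r/a$, we find that the solutions are $a=2/(1-\eta^2)$, $r=2\eta/(\eta^2-1)$, with $\eta\ne\pm1$.
This gives the formulas in~(2), with $\rho=a-1/2$.
Now apply Lemma~\ref{elliptic}(1) with $u=a-1$ and $\epsilon=-1$.
Neither of the numbers
$$-(1-a)-c=(u+1)^2-1,\qquad -3/4-c=(u+1/2)^2-1$$
is a square.
So the negative of the other fixed point $1-a$ has no preimage, and there is no $2$-cycle.

Similarly, $r$ has type $2_2$ exactly when $f(r)=-b$ for some $b\ne0$ of period~$2$, that is,
$$c=-1-b-b^2,\qquad r^2=b^2+1.$$
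(The second equation excludes the degenerate value $b=-1/2$.)
As in~\eqref{hyperbola}, the solutions are $r=-(\nu^2+1)/(\nu^2-1)$, $b=2\nu/(\nu^2-1)$, with $\nu\ne0,\pm1$.
This gives the formulas in~(3), with $\sigma=b+1/2$.
By Lemma~\ref{elliptic}(1) with $u=b$ and $\epsilon=1$, neither of the numbers
$$-(-1-b)-c=(b+1)^2+1,\qquad 1/4-c=(b+1/2)^2+1$$
is a square.
So the negative of the other point $-1-b$ of the cycle has no preimage, and there is no fixed point.
We have proved (2) and (3), and in view of Theorem~\ref{pairs}(2) also~(5).

\medskip

If $r$ has type $3_2$, the proof of Theorem~\ref{cycles} lets us choose $\tau\ne0,-1$ so that $f(r)=-x_1$.
Then
$$r^2=-x_1-c=\frac{g_3(\tau)}{4B(\tau)^2},\qquad\text{where } g_3=x^6-2x^4+2x^3+5x^2+2x+1.$$
Proposition~\ref{points} forces $\tau=1$, so $c=-29/16$ and $r=\pm3/4$.
These two points do map to $-x_1=-5/4$, which proves~(4).

\medskip

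For (6) it is enough to show that $r-c$ is not a square when $r$ has type $m_2$, $m\le3$.
For $m=1,2$ the parametrizations above give
$$r-c=\frac{2(w^3+w^2-w+1)}{(w^2-1)^2},$$
with $w=\eta$ or $w=\nu$, and Lemma~\ref{elliptic}(2) applies.
For $m=3$, $r-c$ is $41/16$ or $17/16$.
\end{proof}

\section{Rational points on three genus~$2$ curves}
\label{genus2}

Let $\calC_i$ be the smooth projective curve $y^2=g_i(x)$, and let $J_i$ be its Jacobian.
Written out, the three sextics are
\begin{align*}
g_1&=x^6+2x^5+5x^4+10x^3+10x^2+4x+1=A^2+8B^2,\\
g_2&=x^6+2x^5+x^4+2x^3+6x^2+4x+1=A^2+4B^2,\\
g_3&=x^6-2x^4+2x^3+5x^2+2x+1.
\end{align*}
They are monic, with $g_i(0)=g_i(-1)=1$.
So each curve has six rational points with $x\in\{0,-1,\infty\}$, among them the two points at infinity $\infty^+$ and $\infty^-$.
We drop the index~$i$ when an argument applies to all three curves.

Table~\ref{data} contains the numerical input.
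For each $g$ it gives the discriminant, three values, and three identities $g=h_j^2+4q_j$.
The discriminants are found by Euclid's algorithm, and each identity is checked by squaring a cubic.
For a given $g$, the three cubics $h_j$ have the same reduction modulo~$2$, and this reduction is irreducible.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|l|l|}
\hline
$g$ & $\disc g$ & $g(1),g(2),g(-2)$ & $j$ & $h_j$ & $q_j$ \\ \hline\hline
      &                    &               & $1$ & $x^3+x^2+2x+1$ & $x^2(x+1)$ \\
$g_1$ & $-2^{15}\cdot3^4$  & $33,\ 337,\ 33$ & $2$ & $x^3+x^2-1$    & $x(x+1)^3$ \\
      &                    &               & $3$ & $x^3+x^2+1$    & $x(x+1)(x^2+x+1)$ \\ \hline
      &                    &               & $1$ & $x^3+x^2+1$    & $x(x+1)$ \\
$g_2$ & $-2^{12}\cdot13^2$ & $17,\ 193,\ 17$ & $2$ & $x^3+x^2-1$    & $x(x+1)^2$ \\
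      &                    &               & $3$ & $x^3+x^2-2x-1$ & $x^2(x+1)^2$ \\ \hline
      &                    &               & $1$ & $x^3-x+1$      & $x(x+1)$ \\
$g_3$ & $-2^{12}\cdot743$  & $9,\ 73,\ 33$   & $2$ & $x^3+2x^2+x+1$ & $-x^3(x+1)^2$ \\
      &                    &               & $3$ & $x^3-2x^2-x-1$ & $x^4(x-1)$ \\ \hline
\end{tabular}
\end{center}
\caption{Three ways of writing each sextic as $h_j^2+4q_j$.}
\label{data}
\end{table}

The polynomial $g$ has no real root.
This is clear for $g_1$ and $g_2$; for $g_3$, use the first identity when $x\ge0$ and the second when $x<0$.
Since $g\equiv h_1^2\pmod2$, a proper factor of $g$ would be a cubic, and would have a real root.
So $g$ is irreducible, and $L=\Q[T]/(g(T))$ is a totally complex sextic field.
Put
$$\theta_j=h_j(T)/2,\qquad\text{so that}\qquad \theta_j^2=-q_j(T)\quad\text{and}\quad\theta_j-\theta_1\in\Z[T].$$
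The relations $h_1(T)=2\theta_1$ and $\theta_1^2=-q_1(T)$ show that the ring $R=\Z[T,\theta_1]$ has the $\Z$-basis $1,T,T^2,\theta_1,\theta_1T,\theta_1T^2$.
It contains $\Z[T]$ with index~$8$, so
$$|\disc R|=|\disc g|/64\le 47552.$$
Let $t$ and $\theta$ be the images of $T$ and $\theta_1$ in $R/2R$.
The image of $\Z[T]$ is the field $F=\F_2[t]$ with $8$ elements, and
\begin{equation}
\label{mod2}
R/2R=F\oplus F\theta,\qquad \theta^2\in F.
\end{equation}
In particular, every square in $R/2R$ lies in $F$.

Since $g(0)=g(-1)=1$, both $T$ and $T+1$ are units.
By the table, $\theta_1$ and $\theta_2$ are therefore units, and so is $\theta_3$ when $g=g_2$.
When $g=g_1$ or $g_3$, the element $\theta_3^2$ is a unit times $T^2+T+1$ or $T-1$ respectively.
These have norm~$9$, because $g_1\equiv-3x\pmod{x^2+x+1}$ and $g_3(1)=9$.
Hence
\begin{equation}
\label{three}
R/\theta_3R\cong\F_3\qquad\text{for } g=g_1,g_3.
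\end{equation}

\begin{lemma}
\label{pid}
$R$ is a principal ideal domain, and hence is the ring of integers of $L$.
\end{lemma}

\begin{proof}
We first find the residue fields of $R$ with at most $6$ elements.
One of characteristic~$2$ contains $F$, and is too large.
A homomorphism from $R$ to $\F_3$ or $\F_5$ is determined by the image of $T$, which is a root of~$g$.
By the values in Table~\ref{data}, the only such root is $1\in\F_3$, for $g=g_1$ or $g_3$.
So~\eqref{three} is the only residue field in question.

Let $\ida$ be a nonzero ideal of $R$.
Minkowski's theorem, applied to the lattice $\ida$, gives a nonzero $\alpha\in\ida$ with
$$[\ida:\alpha R]=\frac{|N_{L/\Q}(\alpha)|}{[R:\ida]}\le\frac{6!}{6^6}\left(\frac4\pi\right)^3\sqrt{|\disc R|}<7.$$
If $\ida\ne\alpha R$, then all composition factors of the $R$-module $\ida/\alpha R$ are the field~\eqref{three}, and there is room for only one.
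Thus $\theta_3\ida\subseteq\alpha R$.
Both have index~$3$ in $\ida$, so they are equal, and $\ida=(\alpha/\theta_3)R$.
\end{proof}

\begin{lemma}
\label{units}
If $u$ is a unit of $R$ whose image in $R/2R$ lies in $F$, then $u$ or $-u$ is a square.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, $R^*/R^{*2}$ has dimension~$3$ over $\F_2$.
For a unit with image $\xi=v+w\theta$ in~\eqref{mod2}, consider $w^2/\xi^2\in F$, the square of its logarithmic derivative with respect to~$\theta$.
If $\xi'=v'+w'\theta$, the coefficient of $\theta$ in $\xi\xi'$ is $wv'+w'v$, whose square is $w^2\xi'^2+w'^2\xi^2$.
We therefore obtain a homomorphism
$$\lambda:R^*/R^{*2}\longrightarrow(F,+),\qquad\text{with}\quad\lambda(u)=\lambda(-1)=0.$$
When $\theta_j$ is a unit, $\lambda(\theta_j)=1/q_j(t)$.
After multiplication by a common nonzero factor, these values are
$$\begin{array}{ll}
t^2+1,\ \ t & \text{for } g_1,\\
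t^2+t,\ \ t,\ \ 1 & \text{for } g_2,\\
t^3+t^2=t^2+t+1,\ \ 1\qquad & \text{for } g_3.
\end{array}$$
In each case they are independent over $\F_2$, since $t$ has degree~$3$.
So for $g_2$ the kernel of $\lambda$ is trivial.
For $g_1$ and $g_3$ it has dimension at most~$1$, and is generated by $-1$, which is not a square by~\eqref{three}.
\end{proof}

The next lemma is the heart of the descent.
Its parity argument is the usual one (compare~\cite[Proposition~3]{FPS}), but Lemma~\ref{pid} makes it valid at the odd primes of bad reduction as well.

\begin{lemma}
\label{square}
Let $x_0$ be an algebraic number of degree at most~$2$ such that $g(x_0)$ is a square in $\Q(x_0)$, and let $a\in\Z[x]$ be its primitive minimal polynomial.
Then $a(T)$ or $-a(T)$ is a square in $L$.
\end{lemma}

\begin{proof}
Since $a$ is primitive of degree at most~$2$, we have $a(t)\in F^*$.
In particular $a(T)$ is prime to~$2$.
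We claim that it has even valuation at each prime of $R$ above an odd prime~$p$.

Choose a finite unramified extension $K$ of $\Q_p$, with ring of integers $\calO$, over whose residue field $g$ splits.
Hensel's lemma gives $g=\prod_rG_r$, where $r$ runs over the distinct roots of $g$ modulo~$p$, and $G_r\in\calO[x]$ is monic and reduces to a power of $x-r$.
The ring $\calO[x]/(g)=R\otimes\calO$ is a product of discrete valuation rings, by Lemma~\ref{pid} and because $K/\Q_p$ is unramified.
These are its local factors $\calO[x]/(G_r)$.
Each is unramified over a completion of $R$ and has the same residue field as $\calO$.
So the valuations in question are the numbers $\ord_p\Res(G_r,a)$.

Let $\phi\in\calO[x]$ be a primitive irreducible factor of $a$, with leading coefficient $\ell$ and a root~$\gamma$.
By hypothesis $g(\gamma)$ is a nonzero square in $K(\gamma)$, so
$$\prod_r\Res(G_r,\phi)=\Res(g,\phi)=\ell^6N_{K(\gamma)/K}\bigl(g(\gamma)\bigr)\in K^{*2}.$$
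By Hensel's lemma, $\phi$ cannot have two distinct roots in the residue field.
So at most one factor on the left is a nonunit, and every factor has even valuation.
Multiplying over the factors $\phi$ of $a$ proves the claim.

By Lemma~\ref{pid}, $a(T)=u\beta^2$ with $u\in R^*$ and $\beta\in R$.
Modulo~$2$, both $a(T)$ and $\beta^2$ lie in $F^*$, hence so does $u$.
Now apply Lemma~\ref{units}.
\end{proof}

\begin{prop}
\label{ranks}
The groups $J_1(\Q)$ and $J_2(\Q)$ have rank~$0$, and $J_3(\Q)$ has rank at most~$1$.
\end{prop}

\begin{proof}
The following facts hold for every curve $y^2=g(x)$ that has a rational point, where $g$ is an irreducible sextic; see~\cite{cassels} and~\cite[\S5, Propositions~2, 4, 5 and the closing remarks]{FPS}.
Each element of $J(\Q)$ has the form $[P_1+P_2-\infty^+-\infty^-]$, with $P_1,P_2$ either both rational or conjugate over a quadratic field.
Sending it to $(x(P_1)-T)(x(P_2)-T)$, with the factors for points at infinity omitted, defines a homomorphism
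$$J(\Q)\longrightarrow L^*/L^{*2}\Q^*.$$
Its kernel contains $2J(\Q)$ with index at most~$2$.
The index is~$1$ if the roots of $g$ admit a Galois-stable unordered partition into two triples.

In our case this homomorphism is trivial.
If $P_1$ and $P_2$ are rational, apply Lemma~\ref{square} to each factor.
If they are conjugate and $x(P_1)\notin\Q$, apply it to $x_0=x(P_1)$.
If they are conjugate and $x(P_1)\in\Q$, the two factors are equal.
Hence $\#J(\Q)/2J(\Q)\le2$, and the rank is at most~$1$ by the Mordell--Weil theorem.
Finally, $A^2+8B^2$ and $A^2+4B^2$ are products of two conjugate cubics over $\Q(\sqrt{-2})$ and $\Q(\sqrt{-1})$ respectively.
So $J_i(\Q)=2J_i(\Q)$ for $i=1,2$.
\end{proof}

\begin{prop}
\label{points}
Apart from the six points with $x\in\{0,-1,\infty\}$, the curves $\calC_1$ and $\calC_2$ have no rational points, and $\calC_3$ has only $(1,\pm3)$.
\end{prop}

\begin{proof}
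We recall the basic properties of $p$-adic integration~\cite{coleman},~\cite{MP}.
Let $p$ be an odd prime not dividing $\disc g$.
Integration pairs $J(\Q_p)$ with the $\Q_p$-vector space of regular differentials $\omega=(\alpha+\beta x)\,dx/y$.
The pairing takes values in $\Q_p$, and is additive in the first variable and linear in the second.
The differentials that pair to zero with $J(\Q)$, which we call \emph{annihilating}, thus form a space of dimension at least $2-\rank J(\Q)$.
We scale each nonzero $\omega$ so that $\alpha,\beta\in\Z_p$ are not both divisible by~$p$.
Its reduction $\bar\omega$ then has exactly two zeros, counted with multiplicity.
A local parameter $s$ lifting a uniformizer at a point of $\calC(\F_p)$ identifies the residue class of that point with $p\Z_p$.
There $\omega=\sum a_ns^n\,ds$ with $a_n\in\Z_p$, this series reduces to the expansion of $\bar\omega$, and integrals between points of the class are computed term by term.

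For distinct $s,s'\in p\Z_p$, the integral from $s'$ to $s$, divided by $s-s'$, is congruent to $a_0$ modulo~$p$, because $n-\ord_p(n+1)\ge1$ for $n\ge1$.
Hence:
\begin{itemize}
\item[$(*)$] If $\omega$ is annihilating and $\bar\omega$ does not vanish at a point of $\calC(\F_p)$, then at most one rational point reduces to that point.
\end{itemize}

For $\calC_1$ and $\calC_2$ take $p=5$.
By Proposition~\ref{ranks}, both $dx/y$ and $x\,dx/y$ are annihilating.
Their reductions have no common zero, so $\calC(\Q)$ injects into $\calC(\F_5)$.
The values $g(1),g(2),g(-2)$ in Table~\ref{data} are nonsquares modulo~$5$, so $\#\calC(\F_5)=6$, as required.

For $\calC_3$ take $p=3$, and let $\omega$ be a nonzero annihilating differential, which exists by Proposition~\ref{ranks}.
The set $\calC_3(\F_3)$ consists of the reductions of the six points with $x\in\{0,-1,\infty\}$ and the Weierstrass point $(1,0)$.
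At $(1,0)$ we can use $y$ as local parameter.
The involution $y\mapsto-y$ negates $\omega$, so
$$\omega=(a_0+a_2y^2+a_4y^4+\cdots)\,dy.$$
Both $(1,3)$ and $(1,-3)$ reduce to $(1,0)$, so $3\mid a_0$ by~$(*)$.
Thus $\bar\omega$ vanishes at least twice at $(1,0)$.
As it has only two zeros, $a_2$ is a unit and $\bar\omega$ vanishes nowhere else.
By~$(*)$, the other six residue classes contain only the known rational points.

Let $(x,y)$ be a rational point reducing to $(1,0)$.
Then $y\ne0$, since $g_3$ is irreducible.
The integral of $\omega$ from $(x,-y)$ to $(x,y)$ vanishes, and it equals $2y\,\Phi(y^2)$, where
$$\Phi(w)=\sum_{n\ge0}\frac{a_{2n}}{2n+1}\,w^n.$$
For distinct $w,w'\in9\Z_3$ we have
$$\frac{\Phi(w)-\Phi(w')}{w-w'}\in\frac{a_2}{3}+\Z_3,$$
because $2(n-1)\ge\ord_3(2n+1)$ for $n\ge2$.
This quotient is nonzero, so $\Phi$ has at most one zero in $9\Z_3$.
The point $(1,3)$ supplies the zero $w=9$.
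Hence $y=\pm3$, and since $y$ determines the point within its residue class, $(x,y)=(1,\pm3)$.
\end{proof}

This completes the proofs of Theorems~\ref{pairs} and~\ref{tails}, and with them that of Corollary~\ref{graphs}.

\end{document}
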